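\documentclass{article}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{te}{Theorem}[section]
\newtheorem{de}[te]{Definition}
\newtheorem{lm}[te]{Lemma}
\newtheorem{ex}[te]{Example}
\newtheorem{qu}[te]{Question}
\newenvironment{pf}{\par\noindent{\bf Proof. }}{\hfill$\Box$\par\vspace{2mm}}

\newcommand{\wmid}{\mathrel{\widetilde{\mid}}}
\newcommand{\up}{{\uparrow}}
\newcommand{\st}[1]{{}^*#1}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}

\begin{document}

\begin{center}
{\huge\bf Residues of mutually divisible\\[2mm] ultrafilters}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Two ultrafilters on $\bN$ that divide each other may have different residues modulo a prime. \v Sobot proved that the sets of residues attained by a class of mutually divisible ultrafilters are exactly the geometric progressions. We give a short proof, based on the observation that a convex set containing a chain $x\mid y\mid z$ also contains $xz/y$. We then extend the theorem to every modulus, and show that for prime moduli Dirichlet's theorem can be avoided. We end with a direct derivation of the compatibility of strong congruence with addition and multiplication.
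\end{abstract}

\section{Introduction}

Let $\beta\bN$ be the set of ultrafilters on the positive integers, and for $A\subseteq\bN$ let $A\up$ be the set of positive multiples of elements of $A$. \v Sobot \cite{So1} extended divisibility to $\beta\bN$ by putting
$$\cF\wmid\cG\iff A\up\in\cG\mbox{ for every }A\in\cF.$$
We write $\cF=_\sim\cG$ when $\cF\wmid\cG$ and $\cG\wmid\cF$. Equivalently, $\cF$ and $\cG$ contain the same {\it upward closed} sets, that is, sets $A$ with $A\up=A$. An overview of the subject is given in \cite{So3}.

For $m\in\bN$, an ultrafilter $\cF$ contains exactly one congruence class modulo $m$, and so it has a {\it residue} $h_m(\cF)\in\bZ_m$. The residues attained in the $=_\sim$-class of $\cF$ form the set
$$R_m(\cF)=\{h_m(\cG):\cG=_\sim\cF\}.$$
Theorem 2.8 of \cite{So2}, the main result of that paper on integer moduli, determines the possible sets $R_p(\cF)$ for a prime $p$. Our purpose is to simplify its proof.

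The only earlier proof we know is the original one. It writes the residues as powers of a primitive root and establishes two closure properties of the exponents, one for greatest common divisors and one for multiples. Each requires a long divisibility chain inside a convex set. The first chain is built from recursively defined sets of minimal elements, and its length comes from B\'ezout's identity.

We keep three ideas from \cite{So2}: compactness applied to convex sets, the omission of factors from a chain, and the use of a progression $\{sq^k\}$ for the converse. The new point is that a single chain of three elements is enough. It shows at once that $R_p(\cF)$, unless it is $\{0\}$, is closed under $(a,b,c)\mapsto ab^{-1}c$, which is the classical test for being a coset. The recursion, the two closure claims and the arithmetic of exponents all disappear.

Section \ref{secprime} contains the whole proof, and the later sections are supplements. Section \ref{secany} treats composite moduli. Section \ref{secdir} replaces Dirichlet's theorem, the only deep tool in either proof for prime moduli, with a short algebraic argument. Section \ref{secstrong} derives the principal result of \cite{So2} on ultrafilter moduli, Theorem 5.7, along lines due to Di Nasso, Luperi Baglini, Mennuni, Pierobon and Ragosta \cite{DLM}. We close with a remark and a question.

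\medskip
{\bf Notation.} $\bN=\{1,2,\dots\}$. The ring of residues modulo $m$ is $\bZ_m$, its group of units is $\bZ_m^\times$, and $h_m[A]$ is the set of residues of the elements of $A$. When the modulus is fixed, $N_a$ is the set of $n\in\bN$ with residue $a$. A set $C\subseteq\bN$ is {\it convex} if $x,z\in C$ and $x\mid w\mid z$ imply $w\in C$.

\section{Residues modulo a prime}\label{secprime}

We first express $R_m(\cF)$ through convex sets. Both parts of the following lemma are used in \cite{So2}; we include the proofs.

\begin{lm}\label{convex}
(a) If $\cF=_\sim\cG$, then $\cF$ and $\cG$ contain the same convex sets.

(b) $a\in R_m(\cF)$ if and only if every convex $C\in\cF$ meets $N_a$.
\end{lm}

\begin{pf}
(a) A convex set $C$ is the difference of the upward closed sets $C\up$ and $C\up\setminus C$.

(b) If $\cG=_\sim\cF$ has residue $a$, then by (a) the set $C\cap N_a$ belongs to $\cG$, so it is nonempty. Conversely, suppose that $N_a$ meets all convex members of $\cF$. These are closed under finite intersections, so some ultrafilter $\cG$ contains all of them together with $N_a$. Upward closed sets and their complements are convex, so $\cG=_\sim\cF$.
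\end{pf}

Following \cite{So2}, call $S\subseteq\bZ_p$ {\it geometric} if $S=\{sr^k:k\in\bN\}$ for some $s\in\bZ_p$ and $r\in\bZ_p^\times$. Like the original proof, ours uses two classical facts: the group $\bZ_p^\times$ is cyclic, and each of its elements is the residue of a prime (Dirichlet's theorem).

\begin{te}\label{main}
{\rm(\cite{So2}, Theorem 2.8)} Let $p$ be a prime. A set $S\subseteq\bZ_p$ equals $R_p(\cF)$ for some $\cF\in\beta\bN$ if and only if it is geometric.
\end{te}

\begin{pf}
($\Rightarrow$) Let $S=R_p(\cF)$. The upward closed set $p\bN$ belongs to all ultrafilters in the class of $\cF$ or to none. In the first case $S=\{0\}$, which is geometric. So assume $S\subseteq\bZ_p^\times$.

Let $a,b,c\in S$ be the residues of ultrafilters $\cF_a,\cF_b,\cF_c$ in the class of $\cF$, and let $C\in\cF$ be convex. Lemma \ref{convex}(a) and $\cF_a\wmid\cF_b\wmid\cF_c$ give, in turn,
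$$X:=C\cap N_a\in\cF_a,\qquad Y:=X\up\cap C\cap N_b\in\cF_b,\qquad Y\up\cap C\cap N_c\in\cF_c.$$
The last set is nonempty, so $C$ contains a chain $x\mid y\mid z$ with residues $a,b,c$. The integer $w=x\cdot(z/y)$ satisfies $x\mid w\mid z$. Hence $w\in C$, and its residue is $ab^{-1}c$. Since $C$ was arbitrary, Lemma \ref{convex}(b) gives
$$ab^{-1}c\in S.$$
Fix $s\in S$. Taking $b=s$, we see that $s^{-1}S$ is closed under multiplication. It is therefore a subgroup of the finite cyclic group $\bZ_p^\times$, and if $r$ generates it then $S=\{sr^k:k\in\bN\}$.

($\Leftarrow$) Let $S=\{sr^k:k\in\bN\}$. Choose $n\in\bN$ with residue $s$ and a prime $q$ with residue $r$. The chain $B=\{nq^k:k\in\bN\}$ is convex, and $h_p[B]=S$. Let $\cF$ be a nonprincipal ultrafilter containing $B$. A convex $C\in\cF$ contains infinitely many elements of $B$, hence a tail of $B$. As the sequence $sr^k$ is periodic, $h_p[C]\supseteq S$. By Lemma \ref{convex}(b), $R_p(\cF)=S$.
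\end{pf}

\section{Residues modulo an integer}\label{secany}

For composite $m$ the subgroups of $\bZ_m^\times$ need not be cyclic, so we allow the ratio of the progression to have several prime factors.

\begin{lm}\label{realize}
Let $s\in\bZ_m$, let $u>1$ be coprime to $m$, and let $H\leq\bZ_m^\times$ be generated by the residues of the prime factors of $u$. Then $sH=R_m(\cF)$ for some $\cF\in\beta\bN$.
\end{lm}

\begin{pf}
Choose $n\in\bN$ with residue $s$, and a nonprincipal $\cF$ containing $\{nu^k:k\in\bN\}$. Let $Q$ be the set of divisors of powers of $u$, so that $h_m[Q]=H$. The set $nQ$ is convex, belongs to $\cF$, and has residue set $sH$. Any convex $C\in\cF$ contains $nu^k$ for infinitely many $k$. For any such $k$ it therefore includes $nu^kQ$, whose residue set is also $sH$. Now apply Lemma \ref{convex}(b).
\end{pf}

\begin{te}\label{any}
Let $m\in\bN$. A set $S\subseteq\bZ_m$ equals $R_m(\cF)$ for some $\cF\in\beta\bN$ if and only if $S=sH$ for some $s\in\bZ_m$ and some subgroup $H\leq\bZ_m^\times$.
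\end{te}

\begin{pf}
($\Leftarrow$) By Dirichlet's theorem, choose a prime with residue $h$ for each $h\in H$. Apply Lemma \ref{realize} to the product $u$ of these primes.

($\Rightarrow$) Let $S=R_m(\cF)$, and represent residues by $0,1,\dots,m-1$. Put $d=\gcd(h_m(\cF),m)$. The set $\{n\in\bN:\gcd(n,m)=d\}$ is convex and belongs to $\cF$, so $\gcd(a,m)=d$ for all $a\in S$. Thus $T=\{a/d:a\in S\}$ is a subset of $\bZ_{m/d}^\times$.

Let $a,b,c\in T$ and put $t=ab^{-1}c\in\bZ_{m/d}^\times$. As in the proof of Theorem \ref{main}, every convex $C\in\cF$ contains a chain $x\mid y\mid z$ with residues $da,db,dc$ modulo $m$, and hence contains $w=xz/y$. Since $(w/d)(y/d)=(x/d)(z/d)$, the residue of $w/d$ modulo $m/d$ is $t$. So the residue of $w$ modulo $m$ is $dt$, and $t\in T$ by Lemma \ref{convex}(b).

It follows that $T=t_0H'$ for some $t_0\in T$ and some subgroup $H'\leq\bZ_{m/d}^\times$. If $H$ is the preimage of $H'$ under the surjection $\bZ_m^\times\to\bZ_{m/d}^\times$, then $S=(dt_0)H$.
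\end{pf}

\begin{ex}
For $m=8$, $s=1$ and $u=15$, Lemma \ref{realize} gives a class with residue set $\{1,3,5,7\}$. This is not a geometric progression, since every odd square is $1$ modulo $8$.
\end{ex}

\section{Avoiding Dirichlet's theorem}\label{secdir}

A geometric set has the form $sH$ with $H\leq\bZ_p^\times$. So Lemma \ref{realize} and the next lemma prove the implication ($\Leftarrow$) of Theorem \ref{main} without Dirichlet's theorem. The use of Gaussian periods to confine prime divisors to a subgroup is classical. It underlies Schur's Euclidean proofs of special cases of Dirichlet's theorem (see \cite{MT}), and more general algebraic results of this kind are in \cite{Wo,LS}.

\begin{lm}\label{periods}
Let $p$ be a prime and $H\leq\bZ_p^\times$. There is $u>1$ whose residue generates $H$ and whose prime factors all have residues in $H$.
\end{lm}

\begin{pf}
Let $g$ generate $\bZ_p^\times$ and let $e$ be the index of $H$, so that $g^e$ generates $H$. Let $\zeta$ be a primitive $p$-th root of unity, and for each coset $K$ of $H$ put $\eta_K=\sum_{k\in K}\zeta^k$. These $e$ algebraic integers are distinct, because $\zeta,\dots,\zeta^{p-1}$ are linearly independent over $\bQ$. They are permuted by the automorphisms of $\bQ(\zeta)$, so their elementary symmetric functions are integers and $\Delta=\prod_{K\neq L}(\eta_K-\eta_L)$ is a nonzero integer. Write $|\Delta|=p^jD$ with $p\nmid D$, and put
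$$f(x)=\prod_K(x-D\eta_K)\in\bZ[x].$$
By the Chinese remainder theorem, choose $n\equiv1\pmod D$ with $n\equiv g+D|H|\pmod p$, so large that $u:=f(n)>1$. Then $u\equiv n^e\equiv 1\pmod D$. The ring homomorphism $\bZ[\zeta]\to\bZ_p$ sending $\zeta$ to $1$ shows that $u\equiv(n-D|H|)^e\equiv g^e\pmod p$.

Let $q$ be a prime factor of $u$. By these two congruences $q\nmid pD$, so $q\nmid\Delta$. Work in the field $\bZ[\zeta]/I$, where $I$ is a maximal ideal containing $q$. There $f(n)=0$, so $\eta_K=n/D$ for some $K$. This element lies in the prime field, whence $\eta_K=\eta_K^q=\eta_{qK}$. Since $\Delta\neq0$ in this field, $qK=K$. Thus the residue of $q$ lies in $H$.
\end{pf}

\section{Strong congruence}\label{secstrong}

This section is independent of the preceding ones. In \cite{DLM} the quotient of $\beta\bZ$ by strong congruence is embedded in an ultraproduct of the $\bZ_n$, with Theorem \ref{compat} below quoted from \cite{So2}. We claim no new idea here. We only note that this description follows from the original definition by one transfer, and then yields the theorem.

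Residues of ultrafilters on $\bZ$ are defined as before. For $\star\in\{+,\cdot\}$ and $\cF,\cG\in\beta\bZ$,
$$A\in\cF\star\cG\iff\{s:\{t:s\star t\in A\}\in\cG\}\in\cF.$$
An {\it $\omega$-hyperenlargement} is a $\mathfrak c^+$-enlargement $*:V(X)\to V(X)$ of a superstructure into itself, with $\bZ\subseteq X$. Such maps exist; see \cite{L}. Let $S_k$ be the $k$-th iterate of $*$, and put
$$\mu_k(\cF)=\bigcap_{A\in\cF}S_k(A),\qquad\mu(\cF)=\bigcup_k\mu_k(\cF).$$
The sets $\mu_k(\cF)$ increase with $k$, and $\mu_1(\cF)\neq\emptyset$ by the enlargement property. Division with remainder is unique in each ring $S_k(\bZ)$, so divisibility does not depend on the ring in which it is tested.

\begin{de}
{\rm(\cite{So2}, Definition 5.3)} Let $\cM\in\beta\bN$ and $\cF,\cG\in\beta\bZ$. Then $\cF\equiv^s_\cM\cG$ means that, in every $\omega$-hyperenlargement, each $m\in\mu_1(\cM)$ divides $\st x-\st y$ for some $x\in\mu(\cF)$ and $y\in\mu(\cG)$.
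\end{de}

\begin{te}\label{compat}
{\rm(\cite{So2}, Lemma 5.6 and Theorem 5.7)} For every $\cM\in\beta\bN$, the relation $\equiv^s_\cM$ is an equivalence relation on $\beta\bZ$ compatible with $+$ and $\cdot$.
\end{te}

\begin{pf}
Given $\cF$ and $\cG$, let $E=\{n\in\bN:h_n(\cF)=h_n(\cG)\}$. Any $x\in\mu(\cF)$ and $y\in\mu(\cG)$ have residues $h_n(\cF)$ and $h_n(\cG)$ modulo each $n\in\bN$, so $E=\{n\in\bN:n\mid x-y\}$. Transfer, with $x$ and $y$ as parameters, gives
$$\st E=\{m\in\st\bN:m\mid\st x-\st y\}.$$
The condition in the definition therefore says that $\mu_1(\cM)\subseteq\st E$, that is, $E\in\cM$. So $\equiv^s_\cM$ is the kernel of the map from $\beta\bZ$ to the ultraproduct $\prod_n\bZ_n/\cM$ induced by the maps $h_n$.

It remains to see that each $h_n$ preserves $\star\in\{+,\cdot\}$. Let $A\in\cF$ and $B\in\cG$ be congruence classes modulo $n$, and let $C$ be the class including $A\star B$. For each $s\in A$ we have $\{t:s\star t\in C\}\supseteq B$, so $C\in\cF\star\cG$, as required.
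\end{pf}

\section{Final remarks and questions}

Some information about primes in progressions is unavoidable in the implication ($\Leftarrow$) of Theorem \ref{main}, because that implication produces such primes. Suppose that $p$ is odd and $R_p(\cF)=\{1,-1\}$. By Lemma \ref{convex}(b), intersecting finitely many sets gives a convex $C\in\cF$ with $h_p[C]=\{1,-1\}$. It contains some $x\mid y$ with residues $1$ and $-1$. For each prime factor $q$ of $y/x$ we have $xq\in C$, so $q\equiv\pm1\pmod p$. As $y/x\equiv-1\pmod p$, one of these primes is congruent to $-1$.

One can also consider all moduli together. Each $\cG\in\beta\bN$ determines a profinite integer $(h_m(\cG))_{m\in\bN}\in\widehat\bZ$, and Theorem \ref{any} describes the projections to each $\bZ_m$ of the image of a $=_\sim$-class.

\begin{qu}
Which subsets of $\widehat\bZ$ are images of $=_\sim$-classes?
\end{qu}

Theorem 2.5 and Example 2.7 of \cite{So2} address the case of singletons.

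\begin{thebibliography}{9}

\bibitem{DLM} M. Di Nasso, L. Luperi Baglini, R. Mennuni, M. Pierobon, M. Ragosta, {\it Self-divisible ultrafilters and congruences in $\beta\bZ$}, arXiv:2302.09983.

\bibitem{LS} H. W. Lenstra, Jr., P. Stevenhagen, {\it Primes of degree one and algebraic cases of \v Cebotarev's theorem}, Enseign. Math. 37 (1991), 17--30.

\bibitem{L} L. Luperi Baglini, {\it Hyperintegers and nonstandard techniques in combinatorics of numbers}, PhD thesis, University of Siena, 2012.

\bibitem{MT} M. R. Murty, N. Thain, {\it Prime numbers in certain arithmetic progressions}, Funct. Approx. Comment. Math. 35 (2006), 249--259.

\bibitem{So1} B. \v Sobot, {\it Divisibility in the Stone-\v Cech compactification}, Rep. Math. Logic 50 (2015); arXiv:1410.6778.

\bibitem{So2} B. \v Sobot, {\it Congruence of ultrafilters}, J. Symb. Log. 86 (2021); arXiv:2008.02722.

\bibitem{So3} B. \v Sobot, {\it A survey on divisibility of ultrafilters}, arXiv:2401.02302.

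\bibitem{Wo} J. W\'ojcik, {\it A purely algebraic proof of special cases of Tchebotarev's theorem}, Acta Arith. 28 (1975), 137--145.

\end{thebibliography}

\end{document}
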